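\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hmarginratio=1:1,top=32mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\bk}{{\bf k}}\newcommand{\bl}{{\bf l}}\newcommand{\bbm}{{\bf m}}
\newcommand{\bn}{{\bf n}}\newcommand{\bp}{{\bf p}}\newcommand{\bq}{{\bf q}}
\newcommand{\br}{{\bf r}}\newcommand{\bs}{{\bf s}}\newcommand{\bt}{{\bf t}}
\newcommand{\be}{{\bf e}}\newcommand{\0}{{\bf 0}}\newcommand{\one}{{\bf 1}}
\newcommand{\binfty}{\bm{\infty}}\newcommand{\bbeta}{{\bm\beta}}
\newcommand{\bPhi}{{\bm\Phi}}
\newcommand{\bbr}{\mathbb R}\newcommand{\bbn}{\mathbb N}\newcommand{\bbz}{\mathbb Z}
\newcommand{\cM}{\mathcal M}\newcommand{\cS}{\mathcal S}
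\newcommand{\sE}{\mathsf E}\newcommand{\sM}{\mathsf M}
\newcommand{\hT}{\widehat T}
\newcommand{\SaS}{S$\alpha$S}

\begin{document}

\title[A multiparameter Darling--Kac theorem]
{A Multiparameter Darling--Kac Theorem and the Extremes of Long Range
Dependent Stable Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 60G60, 60G70, 37A40; Secondary 60G52, 60F17}
\keywords{Random field, Darling--Kac theorem, commuting transformations,
regenerative set, random sup measure, long range dependence}

\begin{abstract}
We prove a Darling--Kac theorem for $d$ commuting maps preserving an
infinite measure. No product structure is assumed, and for $d=1$ our
conditions reduce to the existence of a Darling--Kac set. When the mean
number of visits to the set grows polynomially in each direction, the
scaling limit of the visits splits into $d$ independent regenerative
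sets if and only if its mean splits. This happens for all rectangles
outside a set of logarithmic density zero. Under regular variation the
occupation time converges to a product of independent Mittag-Leffler
processes. We deduce that the extremal limit found by Chen and
Samorodnitsky for products of independent Markov chains is universal
for the stable random fields generated by such maps, and that regular
variation is necessary.
\end{abstract}

\maketitle

\section{Introduction}

The largest values of a stationary sequence with heavy tails behave
like those of an independent sequence as long as the memory is short.
For symmetric $\alpha$-stable (\SaS) processes the point where this
stops was located in \cite{S04}: the maxima grow more slowly than
$n^{1/\alpha}$ exactly when the underlying flow is conservative.
Limit theorems beyond that point were obtained in \cite{OS,LS,SW}.
They involve stable regenerative sets, and the limits need not be
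Fr\'echet. The appearance of regenerative sets is explained by the
theorem of Darling and Kac \cite{DK} and its extensions
\cite{Bi,Aa81,AZ,Se}. According to these results, the visits of a
large class of infinite measure preserving maps to a small set look
asymptotically like those of a renewal process.

Consider now a stationary \SaS\ random field $(X_\bk)$ with
$d$-dimensional time, and let
$$
M_\bn=\max_{\0\le\bk\le\bn}X_\bk .
$$
The dichotomy for the rate of growth persists \cite{RS}. For the limit
itself, Chen and Samorodnitsky \cite{CS} treated the field generated by
$d$ independent null recurrent Markov chains, one for each coordinate.
They obtained a random sup measure $\eta_{\alpha,\bbeta}$ built from
Cartesian products of independent stable regenerative sets, and they
expected the result to extend to more general dynamical systems. In
their model both the product structure and the independence are present
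from the start. Are these features of the example, or of long memory in
several dimensions?

To answer this one needs a Darling--Kac theorem for $d$ commuting maps,
and we know of none beyond the product case. The classical proof
computes moments by arranging $k$ visits in increasing order. In
$\bbz^d$ a Markov type property describes only those configurations of
visits that form an increasing chain, and most configurations do not.

In this paper we prove such a theorem. Let $T_1,\dots,T_d$ be commuting
measure preserving maps, let $S_\bn$ count the visits to a set $A$ at
times in $[\0,\bn]$, and let $a_\bn$ be the mean of $S_\bn$ on $A$. We
assume that $A$ is a Darling--Kac set, that the natural filtration is
commuting, and that $S_\bn$ obeys second moment bounds. The last two
conditions hold automatically when $d=1$. Our results are as follows.

First, suppose that $a_\bn$ grows polynomially in each direction. Then
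the rescaled occupation measure converges to a tensor product of local
times of independent subordinators if and only if its mean converges to
a product measure (Theorem \ref{t:main}). This condition holds by
itself for all $\bn$ outside a set of logarithmic density zero
(Theorem \ref{t:generic}).

Second, if $a_{\bn\bt}/a_\bn\to\prod t_i^{\beta_i}$ with
$0<\beta_i\le1$, then
\begin{equation}\label{e:intro}
\frac{S_{\bn\bt}}{a_\bn}\Rightarrow
\prod_{i=1}^d\Gamma(1+\beta_i)\,\ell_i(t_i),
\end{equation}
where the $\ell_i$ are independent Mittag-Leffler processes. We also
find the exact asymptotics of the measure of the set of points that
visit $A$ by time $\bn$ (Theorem \ref{t:DK}). This applies, for
instance, to the intersections of two symmetric random walks on an
arbitrary countable abelian group.

Third, the extremes of the corresponding \SaS\ field converge to
$\eta_{\alpha,\bbeta}$ (Theorem \ref{t:sup}). When all $\beta_i>1/2$
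this requires in addition a local form of the regular variation, which
rules out periodicity. Conversely, convergence of $M_\bn$ under a
regularly varying normalization forces regular variation of $a_\bn$
(Theorem \ref{t:converse}).

The product structure comes from entropy. The mutual information
between the coordinates of a typical visit is additive over pairs of
scales. A square of $N^2$ such pairs carries only $O(N)$ information,
so most pairs carry none. A product measure, in turn, is determined by
its behaviour on chains, where the Markov property applies. This
identifies the limit at most scales, and a comparison of entropies at
the corners of a large rectangle of scales then removes the exceptions.

That independent dilations of the coordinates force a product structure
is the idea behind the product lemma of Einsiedler and Katok \cite{EK};
see also \cite{Li}. Averaging entropy over scales is a standard tool of
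fractal geometry \cite{HS}. Our use of maximal inequalities for hitting
estimates follows multiparameter potential theory \cite{Ca,FS,Kh}, and
the sharp form we need is a martingale version of an estimate of
Solyanik \cite{So,HP}. The last step, from visits to extremes, follows
the scheme of \cite{SW,CS}.

Section \ref{s:model} introduces the random fields and the assumptions.
Section \ref{s:limits} describes the limiting objects. The occupation
measures are studied in Section \ref{s:occ}, the random sup measures in
Section \ref{s:sup}, and the converse is proved in Section \ref{s:max}.

{\bf Notation}: Operations and inequalities between vectors are
component-wise, and $\bn\to\binfty$ means $\min n_i\to\infty$. We write
$|\bt|=t_1\cdots t_d$, $\bt^\bbeta=\prod t_i^{\beta_i}$ and
$\bbr_+=[0,\infty)$. For a measure $L$ on $\bbr_+^d$ we put
$L(\bt)=L([\0,\bt])$, and $\theta_\bt L$ is the measure $L(\bt+\cdot)$
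on $\bbr_+^d$. The integral of $F$ with respect to $\nu$ is $\nu(F)$.
The constant $K$ depends only on the dynamical system and may change
from line to line.

\section{\SaS\ random fields generated by commuting maps}\label{s:model}

Let $T_1,\dots,T_d$ be commuting measure preserving maps of a
$\sigma$-finite measure space $(E,\mathcal E,\mu)$, and let
$T^\bk=T_1^{k_1}\cdots T_d^{k_d}$. Fix $A\in\mathcal E$ with
$\mu(A)=1$, let $\mu_A$ be the restriction of $\mu$ to $A$, and put
$I_\bk=1_A\circ T^\bk$. Given $0<\alpha<2$ and a \SaS\ random measure
$M$ with control measure $\mu$, the formula
\begin{equation}\label{e:field}
X_\bk=\int_E I_\bk\,dM,\qquad \bk\in\bbn_0^d,
\end{equation}
defines a stationary \SaS\ random field. For $\bn\in\bbr_+^d$ let
$$
S_\bn=\sum_{\0\le\bk\le\bn}I_\bk,\qquad a_\bn=\int_AS_\bn\,d\mu,\qquad
w_\bn=\mu(S_\bn>0),\qquad b_\bn=w_\bn^{1/\alpha}.
$$
For $\bk\in\bbz^d$ let $u(\bk)=\int I_\bl I_{\bl+\bk}\,d\mu$, with any
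$\bl$ for which both indices are nonnegative. The dual operator
$\hT_i$ is defined by $\int(\hT_if)g\,d\mu=\int f\,(g\circ T_i)\,d\mu$.
Note that $\hT^\bn S_\bn=\sum_{\0\le\bk\le\bn}\hT^\bk1_A$. The
following assumptions are in force throughout the paper.
\begin{enumerate}
\item[(A1)] $\hT^\bn S_\bn/a_\bn\to1$ in $L^\infty(A)$ as
$\bn\to\binfty$.
\item[(A2)] $\hT_i(f\circ T_j)=(\hT_if)\circ T_j$ for $i\ne j$.
\item[(A3)] For all $\bn\in\bbn_0^d$ we have
$\hT^\bn(S_\bn^2)\le Ka_\bn^2$ on $A$, and
$\int S_\bn^2\,d\mu\le Ka_\bn\int S_\bn\,d\mu$.
\end{enumerate}
Condition (A1) says that $A$ is a Darling--Kac set; see \cite{Aa97}.
For $d=1$ condition (A2) is void, and (A3) follows from (A1) and
$S_n^2\le2\sum_{l\le n}I_lS_l$.

The conditional expectation given $T^{-\bk}\mathcal E$ is
$\sE_\bk f=(\hT^\bk f)\circ T^\bk$. By (A2) it is the product of the
conditional expectations $\sE^{(i)}_{k_i}$ given
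$T_i^{-k_i}\mathcal E$. This is the commutation condition of Cairoli
and Walsh \cite{CW}. With $\sM_if=\sup_k\sE^{(i)}_kf$ we get
\begin{equation}\label{e:cairoli}
\sup_\bk\sE_\bk f\le\sM_d\cdots\sM_1f,\qquad f\ge0,
\end{equation}
and each $\sM_i$ satisfies Doob's inequalities.

\begin{example}\label{x:product}
A product of $d$ maps, each with a Darling--Kac set, satisfies
(A1)--(A3). The model of \cite{CS} is the case of $d$ null recurrent
Markov shifts, with $A$ the event that all chains are at $0$.
\end{example}

\begin{example}\label{x:walks}
Let $p_1,p_2$ be symmetric probability measures on a countable abelian
group $G$. Take $E=G\times G^\bbn\times G^\bbn$, with $\mu$ the product
of counting measure, $p_1^{\otimes\bbn}$ and $p_2^{\otimes\bbn}$. The
map $T_i$ deletes the first entry of the $i$th sequence and adds it to
the $G$-coordinate. Let $A$ be the set where that coordinate is $0$.
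Under $\mu_A$ the variable $S_\bn$ has the law of the number $N_\bn$ of
intersections of two independent random walks from $0$, with step laws
$p_1,p_2$, run for $n_1$ and $n_2$ steps.

The operator $\hT_i$ averages over one step of the $i$th walk taken
backwards. This gives (A2), and shows that
$\hT^\bn(S_\bn^j)=EN_\bn^j$ on $A$. In particular (A1) holds. By
symmetry $u(\pm k_1,\pm k_2)=u(\bk)$, which gives the second bound in
(A3). For the first, let $g_i=\sum_{k\le n_i}p_i^{*k}$. Its Fourier
transform is nonnegative, so $g_1*g_2$ is largest at $0$, where it
equals $a_\bn$. Sorting pairs of intersections by the order in which
each walk meets them, we get
$$
EN_\bn^2\le2a_\bn^2+2\sum_{z\in G}g_1(z)g_2(z)\,(g_1*g_2)(z)\le4a_\bn^2 .
$$
\end{example}

We record two consequences of the assumptions.

\begin{lemma}\label{l:apriori}
If $\min n_i$ is large enough, then for all $z>0$
$$
K^{-1}\le\frac{a_\bn w_\bn}{|\bn|}\le K,\qquad a_{2\bn}\le Ka_\bn,\qquad
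\int_AS_\bn1(S_\bn>za_\bn)\,d\mu\le Ka_\bn z^{-1/2}.
$$
\end{lemma}

\begin{proof}
We may take $\bn$ integer. The lower bound on $w_\bn$ follows from (A3)
and the Cauchy--Schwarz inequality. If $\bn\le\bk\le2\bn$ and
$I_\bk=1$, then by (A1)
$\sE_\bk S_{2\bn}\ge(\hT^\bn S_\bn)\circ T^\bk\ge a_\bn/2$. So by
\eqref{e:cairoli}, Doob's $L^2$ inequality and (A3),
$$
w_\bn\le K\|S_{2\bn}\|_2^2/a_\bn^2\le K\|S_\bn\|_2^2/a_\bn^2\le K|\bn|/a_\bn .
$$
The second claim follows from the first, since $w_{2\bn}\ge w_\bn$.
Finally, shift the last integral by each $\bk\in[\0,\bn]$ and add. This
shows that $|\bn|$ times the integral is at most
$$
\int1(S_{2\bn}>za_\bn)\sum_{\bl\le2\bn}I_\bl S_\bl\,d\mu\le
\Bigl(\int S_{2\bn}1(S_{2\bn}>za_\bn)\,d\mu\Bigr)^{1/2}
\Bigl(\sum_{\bl\le2\bn}\int I_\bl S_\bl^2\,d\mu\Bigr)^{1/2}.
$$
By (A3) the right hand side is at most
$(K|\bn|/z)^{1/2}(K|\bn|a_\bn^2)^{1/2}$.
\end{proof}

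\begin{lemma}\label{l:solyanik}
For $D\in\mathcal E$ and $0<\gamma<1$,
$$
\mu\Bigl(\sup_\bk\sE_\bk1_D>1-\gamma^d\Bigr)\le(1-\gamma)^{-d}\mu(D).
$$
\end{lemma}

\begin{proof}
Let $D_0=D$ and $D_i=\{\sM_i1_{D_{i-1}}>1-\gamma\}$. Doob's weak type
inequality gives $\mu(D_i)\le\mu(D_{i-1})/(1-\gamma)$. By induction
$\sM_i\cdots\sM_11_D\le1-\gamma^i+\gamma^i1_{D_i}$. Now use
\eqref{e:cairoli}.
\end{proof}

\section{Regenerative sets, local times and random sup measures}
\label{s:limits}

Let $\sigma$ be a strictly increasing subordinator with Laplace exponent
$$
\Phi(q)=\mathsf dq+q\int_0^\infty e^{-qv}\,\overline\Pi(v)\,dv;
$$
see \cite{Be} for background. Its local time is the nonatomic random
measure $\ell(B)=\int_0^\infty1(\sigma_x\in B)\,dx$. The support of
$\ell$ is the regenerative set associated with $\sigma$. The measures
$$
U_\Phi=E\ell,\qquad W_\Phi(dv)=\mathsf d\,\delta_0(dv)+\overline\Pi(v)\,dv
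$$
have Laplace transforms $1/\Phi(q)$ and $\Phi(q)/q$, so $W_\Phi*U_\Phi$
is Lebesgue measure. Let $\nu_\Phi$ be the $\sigma$-finite law of
$\ell$ shifted to the right by an independent amount with distribution
$W_\Phi$. Then $\nu_\Phi(\ell(t)>0)=W_\Phi(t)$.

Let $\cM$ be the space of Radon measures on $\bbr_+^d$ with the vague
topology. For $\bPhi=(\Phi_1,\dots,\Phi_d)$ let $\nu_\bPhi$ be the
image of $\nu_{\Phi_1}\times\dots\times\nu_{\Phi_d}$ under
$(\ell_1,\dots,\ell_d)\mapsto\ell_1\otimes\dots\otimes\ell_d\in\cM$.
It is unchanged if the $\Phi_i$ are multiplied by constants with
product one. It is therefore determined by $U=\bigotimes U_{\Phi_i}$.
Since subordinators have independent increments, the $k$th moment
measure of $\nu_\bPhi$, restricted to chains
$\bt_1\le\dots\le\bt_k$, is
\begin{equation}\label{e:chain}
d\bt_1\,U(d\bt_2-\bt_1)\cdots U(d\bt_k-\bt_{k-1}).
\end{equation}
For the same reason, under the measure $\ell(dt)\,\nu_\Phi(d\ell)$ the
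point $t$ has Lebesgue distribution, and $\theta_t\ell$ is an
independent unshifted local time.

For large $d$ the moments of $L(\bt)$ under $\nu_\bPhi$ may grow too
fast for Carleman's criterion. We get around this by recovering the
factors $\ell_i$ from averages over scales, in the spirit of \cite{BF}.

\begin{lemma}\label{l:moments}
A measure $\nu$ on $\cM\setminus\{0\}$ with the same moment measures as
$\nu_\bPhi$ is equal to $\nu_\bPhi$.
\end{lemma}

\begin{proof}
Fix $B=[0,R]^d$. Let $Q(d\bt,dL)=R^{-d}1_B(\bt)L(d\bt)\nu(dL)$, and
define $Q_\bPhi$ in the same way from $\nu_\bPhi$. These are
probability measures. For each $i$ choose $\epsilon_m\downarrow0$ with
$U_{\Phi_i}(\epsilon_{m+1})\le U_{\Phi_i}(\epsilon_m)/2$, and let
$$
g_{i,N}=\frac1N\sum_{m\le N}\frac{1_{[0,\epsilon_m]}}{U_{\Phi_i}(\epsilon_m)} .
$$
An unshifted local time satisfies
$E\ell(\epsilon)^k\le k!\,U_\Phi(\epsilon)^k$, and
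$E\ell(\epsilon')\ell(\epsilon)\le
U_\Phi(\epsilon')U_\Phi(\epsilon)+U_\Phi(\epsilon')^2$ for
$\epsilon'<\epsilon$. Hence under $Q_\bPhi$ the variable
$\int g_{i,N}(s-t_i)\ell_i(ds)$ has mean one and variance $O(1/N)$, and
it is bounded in every $L^p$. So it tends to $1$ in every $L^p$. For a
bounded interval $C$ put
$$
\lambda_{i,N}(C)=\int1_C(s_i)\prod_{j\ne i}g_{j,N}(s_j-t_j)\,L(d\bs).
$$
Under $Q_\bPhi$ this converges to $\ell_i(C)$ in every $L^p$.

All mixed moments of the variables $\lambda_{i,N}(C)$ and
$L(C_1\times\dots\times C_d)$ are integrals with respect to moment
measures, so they agree under $Q$ and $Q_\bPhi$. Therefore
$\lambda_{i,N}(C)$ converges in every $L^p(Q)$ to some $\lambda_i(C)$,
and $L(\prod C_i)=\prod\lambda_i(C_i)$ holds $Q$-a.s. The family
$(\lambda_i(C))$ has the same moments as $(\ell_i(C))$ has under
$Q_\bPhi$. The latter variables have finite exponential moments, since
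$\nu_\Phi(\ell(x)^k)\le k!\,xU_\Phi(x)^{k-1}$. So the two families have
the same law. Thus $L(B)\nu(dL)=L(B)\nu_\bPhi(dL)$, and we let
$R\to\infty$.
\end{proof}

In the stable case $\Phi(q)=q^\beta$, $0<\beta\le1$, we have
$U_\Phi(t)=t^\beta/\Gamma(1+\beta)$ and
$W_\Phi(t)=t^{1-\beta}/\Gamma(2-\beta)$, and $(\ell(t))$ is the
Mittag-Leffler process. Let $\bbeta\in(0,1)^d$ and
$\Phi_i(q)=q^{\beta_i}$. Let $L_1,L_2,\dots$ be i.i.d.\ with law
$\nu_\bPhi(\,\cdot\mid L(\one)>0)$, and let
$R_j=\operatorname{supp}L_j\cap[\0,\one]$. Each $R_j$ is a product of
independent shifted stable regenerative sets. The random sup measure of
\cite{CS} is given on $[\0,\one]$ by
\begin{equation}\label{e:eta}
\eta_{\alpha,\bbeta}(B)=\sup_{\bt\in B}\sum_{j\ge1}\Gamma_j^{-1/\alpha}1(\bt\in R_j),
\end{equation}
where $(\Gamma_j)$ is an independent unit rate Poisson sequence. See
\cite{OTV} for sup measures and the sup vague topology. We use the
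following facts from \cite[Section 3]{CS}.
\begin{itemize}
\item A shifted stable regenerative set a.s.\ misses a fixed point.
\item Almost surely, every point belongs to fewer than
$m_\bbeta=\min_i(1-\beta_i)^{-1}$ of the sets $R_j$.
\item The sup measure extends to $\bbr_+^d$, where it is self-similar
with exponent $(1-\beta_i)/\alpha$ in the $i$th coordinate. It is
Fr\'echet if and only if $\min\beta_i\le1/2$.
\end{itemize}

We also need a version of the intersection local time; compare
\cite{BOW}. For a measure or a function, let $\pi_r$ denote the step
function of its averages over dyadic cubes of side $2^{-r}$.

\begin{lemma}\label{l:ilt}
Let $\Phi(q)=q^\beta$ with $0<\beta<1$, and let $m\ge2$ satisfy
$m(1-\beta)<1$. Let $\ell^1,\dots,\ell^m$ be i.i.d.\ with law
$\nu_\Phi(\,\cdot\mid\ell(1)>0)$, and let $B\subset[0,1]$ be a dyadic
interval. Then $\Lambda^r(B)=\int_B\prod_j\pi_r\ell^j\,dt$ converges in
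$L^2$. The limit is a.s.\ positive on the event that the supports of
$\ell^1,\dots,\ell^m$ have a common point in $B$.
\end{lemma}

\begin{proof}
On $[0,1]^2$ the second moment density $G$ of $\ell^j$ is a multiple of
$|t-s|^{\beta-1}$, which is in $L^m$. So
$E\Lambda^r(B)\Lambda^{r'}(B)=\int_{B^2}((\pi_r\otimes\pi_{r'})G)^m
\to\int_{B^2}G^m$, and $\Lambda^r(B)$ is Cauchy in $L^2$. Restrict $r$
to a subsequence along which it converges a.s.

Let $\tau$ be the first common point in the closure of $B$. If it
exists, it is a.s.\ an interior point. By the strong Markov property,
given $\tau$ the $\theta_\tau\ell^j$ are independent unshifted local
times. Let $\Lambda^r_\delta$ be the same integral taken over the
dyadic intervals of length $2^{-r}$ inside
$[\tau+\delta,\tau+2\delta]$, and put $\gamma=1-m(1-\beta)$. For large
$r$ its conditional mean is at least a constant times $\delta^\gamma$.
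By Jensen's inequality its conditional second moment is at most a
constant times
$$
\iint_{[\delta,2\delta]^2}\bigl(\min(s,t)\,|t-s|\bigr)^{m(\beta-1)}ds\,dt
=\text{const}\cdot\delta^{2\gamma}.
$$
By the Paley--Zygmund inequality, the conditional probability that
$\limsup_r\Lambda_\delta^r>0$ is bounded below uniformly in $\delta$.
By Blumenthal's zero--one law, a.s.\ this event occurs for arbitrarily
small $\delta=2^{-k}$.
\end{proof}

\section{Convergence of the occupation measures}\label{s:occ}

For $\bn\in(0,\infty)^d$ and $c>0$ let
$$
L_\bn=\frac1c\sum_{\bk\ge\0}I_\bk\,\delta_{\bk/\bn},\qquad
\nu_\bn=\frac c{|\bn|}\,\mu\circ L_\bn^{-1}.
$$
We regard $\nu_\bn$ as a measure on $\cM\setminus\{0\}$. We write
$\nu_\bn\to\nu$ if $\nu_\bn(F)\to\nu(F)$ for all bounded continuous $F$
that vanish near the zero measure.

A sequence of pairs $(\bn,c)$ with $\bn\to\binfty$ is called a
\emph{scaling sequence with potential $U$} if
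$c^{-1}\sum_{\bk\ge\0}u(\bk)\delta_{\bk/\bn}$ converges vaguely to a
nonzero measure $U$ that grows polynomially in each direction. By this
we mean that for some $C,\kappa>0$
\begin{equation}\label{e:P}
U(\bs\bt)\le C|\bs|^\kappa U(\bt),\qquad \bs\in(0,1]^d,\ \bt>\0 .
\end{equation}
By the doubling property in Lemma \ref{l:apriori}, all limit points of
$a_{\bn\bt}/c$ lie in $[U(\bt)/K,U(\bt)]$, and
$0<U(2\bt)\le KU(\bt)$.

\begin{theorem}\label{t:main}
For a scaling sequence with potential $U$ the following are equivalent.
\begin{enumerate}
\item[(i)] $U$ is a product of $d$ measures on $\bbr_+$.
\item[(ii)] $c\,w_{\bn\bt}/|\bn|$ converges, for all $\bt>\0$, to a
function of the form $\prod W_i(t_i)$.
\item[(iii)] $\nu_\bn\to\nu_\bPhi$ for some $\bPhi$.
\end{enumerate}
In this case $U=\bigotimes U_{\Phi_i}$, the limit in {\rm(ii)} is
$\prod W_{\Phi_i}(t_i)$, and under $\mu_A$
$$
L_\bn\Rightarrow\ell_1\otimes\dots\otimes\ell_d ,
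$$
where the $\ell_i$ are the local times of independent subordinators
with exponents $\Phi_i$.
\end{theorem}

The next theorem shows that these conditions are the rule.

\begin{theorem}\label{t:generic}
There is a set $\mathcal D\subset\bbn^d$ with
$N^{-d}\,\#(\mathcal D\cap[1,N]^d)\to1$ such that {\rm(i)--(iii)} hold
for every scaling sequence with $\lfloor\log_2\bn\rfloor\in\mathcal D$.
\end{theorem}

The regularly varying case is the multiparameter Darling--Kac theorem.

\begin{theorem}\label{t:DK}
Let $\bbeta\in(0,1]^d$. Along any sequence $\bn\to\binfty$ the
conditions
\begin{align}
a_{\bn\bt}/a_\bn&\to\bt^\bbeta\quad\text{for all }\bt>\0,\label{e:rva}\\
w_{\bn\bt}/w_\bn&\to\bt^{\one-\bbeta}\quad\text{for all }\bt>\0\label{e:rvw}
\end{align}
are equivalent. They imply that
$$
w_\bn\sim\frac{|\bn|}{a_\bn}\prod_{i=1}^d
\frac1{\Gamma(1+\beta_i)\Gamma(2-\beta_i)},
$$
and that \eqref{e:intro} holds under $\mu_A$ in the topology of locally
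uniform convergence, with $\ell_1,\dots,\ell_d$ independent
Mittag-Leffler processes of indices $\beta_1,\dots,\beta_d$.
\end{theorem}

We begin the proofs by describing all subsequential limits. Along a
scaling sequence the intensity of $\nu_\bn$ converges to Lebesgue
measure. By (A3) and Lemma \ref{l:apriori}, every box $B$ with sides
$\bt$ satisfies
\begin{equation}\label{e:bounds}
\limsup\nu_\bn(L(B)^2)\le K|\bt|\,U(\bt),\qquad
\limsup\nu_\bn(L(B)>0)\le K|\bt|/U(\bt).
\end{equation}
Hence $(\nu_\bn)$ is relatively compact, by Prokhorov's theorem in the
form of \cite{HL}. We call any subsequential limit $\nu$ a
\emph{scaling limit}, and we put $W(\bt)=\nu(L(\bt)>0)$. Pass to a
subsequence along which $\nu_\bn\to\nu$. By \eqref{e:bounds},
$\nu_\bn(F)\to\nu(F)$ whenever $F$ is $\nu$-a.e.\ continuous and
$|F(L)|\le\psi(L(B))$ for a box $B$ and a continuous $\psi$ with
$\psi(0)=0$ and $\psi(z)=o(z^2)$ at infinity.

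\begin{proposition}\label{p:limit}
A scaling limit $\nu$ is invariant under the shifts $\theta_\bt$, has
Lebesgue intensity and satisfies the bounds in \eqref{e:bounds}. Almost
every $L$ gives zero mass to all hyperplanes $\{t_i=x\}$. Under $\mu_A$
the law of $L_\bn$ converges to a probability measure $P^0$, and for
all measurable $F\ge0$
\begin{align}
\nu\Bigl(\int F(\bt,\theta_\bt L)\,L(d\bt)\Bigr)&=\int E^0F(\bt,L)\,d\bt,
\label{e:campbell}\\
E^0\int F(\bt,\theta_\bt L)\,L(d\bt)&=\int E^0F(\bt,L)\,U(d\bt).
\label{e:regen}
\end{align}
\end{proposition}

\begin{proof}
The intensity and the bounds pass to the limit. Cover $[0,R]^d$ by
$O(1/\epsilon)$ slabs of width $\epsilon$ in direction $i$. The
$\nu$-integrals of their squared masses add up to
$O(\epsilon^\kappa)$, by \eqref{e:bounds} and \eqref{e:P}. This proves
the claim about hyperplanes. Consequently
$(\bt,L)\mapsto\theta_\bt L$ is continuous at $(\bt,L)$ for all $\bt$
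and $\nu$-a.e.\ $L$. Shift invariance now follows from
$\theta_{\bk/\bn}L_\bn=L_\bn\circ T^\bk$.

Let $F(\bt,L)=g(\bt)F_0(L)$, with $g\in C_c(\bbr_+^d)$ and $F_0$
bounded and continuous. Then
$$
\nu_\bn\Bigl(\int F(\bt,\theta_\bt L)L(d\bt)\Bigr)
=\frac1{|\bn|}\sum_\bk g(\bk/\bn)\int_AF_0(L_\bn)\,d\mu .
$$
Passing to the limit gives the existence of $P^0$ and
\eqref{e:campbell}. In particular $P^0$-a.e.\ $L$ charges none of the
hyperplanes either. Next,
$$
\int_A\int F(\bt,\theta_\bt L_\bn)L_\bn(d\bt)\,d\mu
=\int_AF_0(L_\bn)\,\frac1c\sum_\bk g(\bk/\bn)\,\hT^\bk1_A\,d\mu .
$$
By (A1), $c^{-1}\sum_\bk g(\bk/\bn)\hT^\bk1_A\to\int g\,dU$ in
$L^\infty(A)$. Indeed, this holds for indicators of $U$-continuity
boxes $[\0,\bt]$, and their linear combinations approximate $g$
uniformly. The left hand side converges by the uniform integrability in
Lemma \ref{l:apriori}. This gives \eqref{e:regen}.
\end{proof}

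An orbit might visit a box too rarely to leave a trace in the limiting
measure. The next proposition shows that such orbits are negligible.

\begin{proposition}\label{p:hit}
The function $W$ is concave in each variable and continuous on
$(0,\infty)^d$. For all $\bt>\0$ we have
$c\,w_{\bn\bt}/|\bn|\to W(\bt)$.
\end{proposition}

\begin{proof}
By shift invariance, the increment of $W$ when $t_i$ is replaced by
$t_i+\delta$ is the measure of the event that $L$ charges the slab over
$[0,\delta]$ and not the slab over $[\delta,\delta+t_i]$. This
decreases with $t_i$. Concavity and continuity follow. The bound
$\liminf c\,w_{\bn\bt}/|\bn|\ge W(\bt)$ follows from the portmanteau
theorem.

For the opposite bound fix $\delta>0$, $0<\zeta<1$ and $N\ge1$. By
\eqref{e:P} we can choose $\delta>\rho_0>\dots>\rho_N>0$ so that $U$
charges no hyperplane $\{t_i=\rho_m\}$, and the cubes
$C_m=(\rho_m,\rho_{m-1}]^d$ satisfy
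$U(\rho_{m-1}\one)\le(1+\zeta)U(C_m)$. For $\bk\ge\delta\bn$ put
$$
Y_m=\frac1{c\,U(C_m)}\sum_{\bl/\bn\in C_m}I_{\bk-\bl},\qquad
\overline Y=\frac1N\sum_{m=1}^NY_m .
$$
The following estimates hold on $\{I_\bk=1\}$, uniformly in $\bk$. By
(A1), $\sE_\bk Y_m=1+o(1)$. By (A3), $\sE_\bk Y_m^2\le K+o(1)$. Let
$m<m'$ and $\bl'/\bn\in C_{m'}$. Every $\bl$ with $\bl/\bn\in C_m$
satisfies $\0\le\bl-\bl'\le\rho_{m-1}\bn$. So by (A1),
$\sE_{\bk-\bl'}Y_m\le1+\zeta+o(1)$ on $\{I_{\bk-\bl'}=1\}$. Summing
over $\bl'$ gives $\sE_\bk(Y_mY_{m'})\le1+\zeta+o(1)$. Therefore
$$
\sE_\bk(\overline Y-1)^2\le K/N+\zeta+o(1).
$$

Given $0<\gamma<1$, choose $N$ and $\zeta$ with
$4(K/N+\zeta)<\gamma^d$. Let $\epsilon=\min_mU(C_m)/2$ and
$D=\{L_\bn(\bt+2\delta\one)\ge\epsilon\}$. For
$\bk\in\lceil\delta\bn\rceil+[\0,\bn\bt]$ the event
$\{\overline Y\ge1/2\}$ is contained in $D$. By Chebyshev's inequality,
eventually $\sE_\bk1_D>1-\gamma^d$ on $\{I_\bk=1\}$ for all these
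$\bk$. Lemma \ref{l:solyanik} gives
$w_{\bn\bt}\le(1-\gamma)^{-d}\mu(D)$, and hence
$$
\limsup c\,w_{\bn\bt}/|\bn|\le(1-\gamma)^{-d}\,W(\bt+2\delta\one).
$$
Let $\gamma$ and $\delta$ tend to zero.
\end{proof}

We now show that a product structure of the realizations already forces
the factors to be independent and regenerative.

\begin{proposition}\label{p:product}
Let $\nu$ be a scaling limit such that $\nu$-a.e.\ $L$ is a product
measure. Then $\nu=\nu_\bPhi$ for some $\bPhi$ with
$U=\bigotimes U_{\Phi_i}$.
\end{proposition}

\begin{proof}
By \eqref{e:campbell}, $P^0$-a.e.\ $L$ is also a product of nonatomic
measures, and it satisfies $L(\bt)>0$ for all $\bt>\0$. For a product
of nonatomic measures, integrating one coordinate at a time gives
\begin{equation}\label{e:kac}
L(\bt)^p=p^d\int_{[\0,\bt]}L([\bs,\bt])^{p-1}\,L(d\bs),\qquad p>0.
\end{equation}
Let $\be$ be a vector of independent standard exponential variables,
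independent of $L$. Let $f_p(\bq)=E^0L(\be/\bq)^p$, and let
$\widehat U$ be the Laplace transform of $U$. It is finite by the
doubling property. By \eqref{e:kac} and \eqref{e:regen},
$$
f_p(\bq)=p^d\,\widehat U(\bq)\,f_{p-1}(\bq),\qquad p>0.
$$
Also $f_0=1$, and $f_p$ is log-convex in $p$. So $f_p$ is finite for
$p>-1$. The Bohr--Mollerup theorem, applied to
$(f_p/\widehat U^p)^{1/d}$, gives
$$
f_p(\bq)=\Gamma(1+p)^d\,\widehat U(\bq)^p .
$$
Differentiating at $p=0$ we get
$E^0\log L(\be/\bq)=\log\widehat U(\bq)+d\,\Gamma'(1)$. Since $L$ is a
product, the left hand side is a sum of functions of the separate
variables $q_i$. Hence $\widehat U$ factorizes.

Next, \eqref{e:kac} and \eqref{e:campbell} give
$$
|\bq|\int e^{-\sum q_it_i}\,\nu(L(\bt)^p)\,d\bt
=\frac{p^df_{p-1}(\bq)}{|\bq|}=\frac{f_p(\bq)}{|\bq|\,\widehat U(\bq)} .
$$
Letting $p\downarrow0$ we obtain the renewal equation
\begin{equation}\label{e:renewal}
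|\bq|^2\int e^{-\sum q_it_i}\,W(\bt)\,d\bt=1/\widehat U(\bq).
\end{equation}
Thus $W(\bt)=\prod W_i(t_i)$. Each $W_i$ is nondecreasing and concave,
and $W_i(t)=o(t)$ at infinity by \eqref{e:bounds} and \eqref{e:P}. So
$W_i=W_{\Phi_i}$ for the Laplace exponent $\Phi_i$ of a subordinator,
and \eqref{e:renewal} says that $U=\bigotimes U_{\Phi_i}$. By
\eqref{e:P} we have $U_{\Phi_i}(\{0\})=0$, so these subordinators are
strictly increasing.

By \eqref{e:campbell} and repeated use of \eqref{e:regen}, the $k$th
moment measure of $\nu$ is given on chains by \eqref{e:chain}. If $L$
is a product of nonatomic measures, then $L^{\otimes k}$ is invariant
under permuting the $i$th coordinates of the $k$ points, separately for
each $i$. Moreover, almost every configuration is turned into a chain
by exactly one family of such permutations. Hence $\nu$ and $\nu_\bPhi$
have the same moment measures, and Lemma \ref{l:moments} applies.
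\end{proof}

It remains to produce the product structure. For $\bbm\in\bbz^d$ define
the entropy of a scaling limit at scale $2^\bbm$ by
$$
h(\bbm)=|2^\bbm|^{-1}\,\nu\bigl(L(2^\bbm)\log L(2^\bbm)\bigr).
$$
It is the limit of the same expression for $\nu_\bn$. For $\bp\le\bq$
in $\bbz^d$, let $\bp^{[i]}$ and $\bq^{[i]}$ be the vectors obtained
from $\bp$ and $\bq$ by exchanging their $i$th coordinates. Put
$$
J_i(\bp,\bq)=h(\bp)+h(\bq)-h(\bp^{[i]})-h(\bq^{[i]}),\qquad
J(\bbm,r)=\sum_{i=1}^dJ_i(\bbm-r\one,\bbm+r\one).
$$

\begin{lemma}\label{l:entropy}
$J_i(\bp,\bq)$ is nonnegative, and it increases when $[\bp,\bq]$ is
enlarged. If all the $J_i$ vanish identically, then $\nu$-a.e.\ $L$ is
a product measure. Furthermore, $|h(\bbm)-\log U(2^\bbm)|\le K$.
\end{lemma}

\begin{proof}
Divide $[\0,2^\bq]$ into cells with sides $2^\bp$. Label a cell by its
position $x$ in direction $i$ and its position $y$ in the remaining
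directions. Let $z_{xy}$ be its $L$-mass, with marginal sums
$z_{x\cdot}$, $z_{\cdot y}$ and total $z$. By shift invariance
$$
|2^\bq|\,J_i(\bp,\bq)=\nu\Bigl(\sum_{x,y}z_{xy}
\log\frac{z_{xy}\,z}{z_{x\cdot}\,z_{\cdot y}}\Bigr).
$$
The integrand is $z$ times a mutual information. It is nonnegative, and
it vanishes only if $z_{xy}z=z_{x\cdot}z_{\cdot y}$ for all $x,y$.
Letting $\bp\to-\binfty$ and $\bq\to\binfty$ gives the second claim.

By its definition, $J_i$ is additive when $[p_i,q_i]$ is split in two.
It is also additive when an intermediate vector is inserted between the
remaining coordinates of $\bp$ and $\bq$. This gives the monotonicity.

Finally, $h(\bbm)$ is the mean of $\log Z$, where $Z=L(2^\bbm)$, under
the probability measure $Z\,d\nu/|2^\bbm|$. By \eqref{e:bounds} the
means of $Z$ and $1/Z$ are at most $KU(2^\bbm)$ and $K/U(2^\bbm)$.
Apply Jensen's inequality to both.
\end{proof}

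\begin{lemma}\label{l:zoom}
Let $\nu$ be a scaling limit, let $\bbm_N\in\bbz^d$ and
$\br_N=2^{\bbm_N}$, and let $v_N/U(\br_N)$ be bounded away from $0$ and
$\infty$. There is a scaling limit $\nu'$, with associated $U',W',h'$,
such that along a subsequence
$$
\frac{U(\br_N\,\cdot)}{v_N}\to U',\qquad
\frac{v_NW(\br_N\bt)}{|\br_N|}\to W'(\bt),\qquad
h(\bbm_N+\bk)-\log v_N\to h'(\bk),
$$
respectively vaguely, for all $\bt>\0$, and for all $\bk\in\bbz^d$.
\end{lemma}

\begin{proof}
By the doubling property, $U(\br_N\,\cdot)/v_N$ converges along a
subsequence to a nonzero measure $U'$, and $U'$ inherits \eqref{e:P}.
For fixed $N$, the pairs $(\br_N\bn,v_Nc)$ form a scaling sequence. Its
limiting potential, hitting function and entropy are the three
expressions in the statement. Choose a term of this sequence with all
coordinates larger than $N$, at which these three objects are
approximated within $1/N$. Here we use a metric for the vague topology,
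the first $N$ rational $\bt$, and the first $N$ values of $\bk$. The
chosen terms form a scaling sequence with potential $U'$. Let $\nu'$ be
a subsequential limit. Proposition \ref{p:hit} gives the convergence to
$W'$ at rational $\bt$, hence everywhere by monotonicity and
continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
If (iii) holds, then (i), (ii) and the final assertions follow from
Propositions \ref{p:limit} and \ref{p:hit}. Assume (i) or (ii), and let
$\nu$ be a subsequential limit. It is enough to show that all its $J_i$
vanish. For then Lemma \ref{l:entropy} and Proposition \ref{p:product}
give $\nu=\nu_\bPhi$, and this measure is determined by $U$.

Put $V(\bt)=U(\bt)$ in case (i), and $V(\bt)=|\bt|/W(\bt)$ in case
(ii). In both cases $V$ is a product of functions of one variable, and
it is comparable to $U$ by Lemma \ref{l:apriori}. So the $J_i$ are
unchanged if $h(\bbm)$ is replaced by $h(\bbm)-\log V(2^\bbm)$, which
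is bounded by Lemma \ref{l:entropy}. Thus $J_i\le K$. By additivity in
direction $i$,
$$
\sum_{m_i\in\bbz}J_i(\bbm-r\one,\bbm+r\one)\le2rK
$$
for any values of the other coordinates of $\bbm$.

Choose all $p_j$ and $q_j$ independently, with $p_j$ uniform on
$\{-2N,\dots,-N-1\}$ and $q_j$ uniform on $\{N+1,\dots,2N\}$. At each
corner $\bbm$ of $[\bp,\bq]$ the mean of $J(\bbm,r)$ is at most
$2drK/N$. Hence there are $\bp^N\le-N\one$ and $\bq^N\ge N\one$ such
that
\begin{equation}\label{e:corner}
J(\bbm^N,\lfloor\sqrt N\rfloor)\to0
\end{equation}
for each of the $2^d$ corners $\bbm^N$ of $[\bp^N,\bq^N]$. Apply Lemma
\ref{l:zoom} at every corner with $v_N=V(2^{\bbm^N})$, along a common
subsequence. By \eqref{e:corner} and monotonicity, all the $J_i$ of
each resulting limit $\nu'$ vanish. So each $\nu'$ is of the form
$\nu_{\bPhi'}$, by Lemma \ref{l:entropy} and Proposition
\ref{p:product}.

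We claim that the exponent in direction $j$ can be taken to depend only
on whether the corner uses $p^N_j$ or $q^N_j$. In case (i) write
$U=\bigotimes U_j$. Along a further subsequence,
$U_j(2^m\,\cdot)/U_j(2^m)$ converges to some $U_j^-$ for $m=p_j^N$, and
to some $U_j^+$ for $m=q_j^N$. Then $U'=\bigotimes U_j^\pm$, with signs
given by the corner. Since $\nu'=\nu_{\bPhi'}$, the reciprocal
$\Phi_j^\pm$ of the Laplace transform of $U_j^\pm$ is a multiple of
$\Phi_j'$, and the multiples have product one. In case (ii) we argue in
the same way with the limits $W_j^\pm$ of the concave functions
$W_j(2^mt)/W_j(2^m)$, and with
$\Phi_j^\pm(q)=q^2\int e^{-qt}W_j^\pm(t)\,dt$. In either case
$\nu'=\nu_{(\Phi_1^\pm,\dots,\Phi_d^\pm)}$, as claimed.

Since $\nu_\Phi(\ell(1))=1$ for every $\Phi$, it follows that
$$
h(\bbm^N)-\log V(2^{\bbm^N})\to h'(\0)
=\sum_{j=1}^d\nu_{\Phi_j^\pm}\bigl(\ell(1)\log\ell(1)\bigr).
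$$
In the alternating sum over four corners that defines
$J_i(\bp^N,\bq^N)$, these limits cancel. Thus $J_i(\bp^N,\bq^N)\to0$
along the subsequence. Every box $[\bp,\bq]$ is eventually contained in
$[\bp^N,\bq^N]$, so by monotonicity $J_i$ vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:generic}]
For $\bbm\in\bbn_0^d$ let $H(\bbm)=|2^\bbm|^{-1}\int S\log S\,d\mu$
with $S=S_{2^\bbm-\one}$. Define $J_i^H$ and $J^H$ from $H$ as before.
They are nonnegative and monotone, by the proof of Lemma
\ref{l:entropy}. For $x,y\ge0$ we have
$$
0\le(x+y)\log(x+y)-x\log x-y\log y\le(x+y)\log2 .
$$
So raising one coordinate of $\bbm$ by one increases $H$ by an amount
in $[0,\log2]$. Now $J_i^H(\bbm-r\one,\bbm+r\one)=D(m_i+r)-D(m_i-r)$,
where $D(k)$ is the increment of $H$ when the $i$th coordinate is held
at $k$ and each of the others moves from $m_j-r$ to $m_j+r$. Since
$0\le D\le2rd$, telescoping in $m_i$ gives
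$$
\sum_{\bbm\in[r,N]^d}J^H(\bbm,r)\le4d^2r^2N^{d-1}.
$$

Let $r(\bbm)=\lfloor(\min m_i)^{1/4}\rfloor$ and
$\mathcal D=\{\bbm:J^H(\bbm,r(\bbm))\le1/r(\bbm)\}$. Put
$r=\lfloor N^{1/4}\rfloor$. A point of $[r,N]^d$ outside $\mathcal D$
has $J^H(\bbm,r)>1/r$, so there are at most $4d^2r^3N^{d-1}=o(N^d)$ of
them. Thus $\mathcal D$ has density one.

Take a scaling sequence with $\bbm=\lfloor\log_2\bn\rfloor\in\mathcal D$.
Along a subsequence $\bn/2^\bbm$ converges, and then $(2^\bbm,c)$ is a
scaling sequence whose potential is a dilation of $U$. For a
subsequential limit we have $H(\bbm+\bk)-\log c\to h(\bk)$, so all its
$J_i$ vanish. By Lemma \ref{l:entropy} and Proposition \ref{p:product}
its potential is a product, and (i) holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:DK}]
Under \eqref{e:rva} take $c=a_\bn\prod\Gamma(1+\beta_i)$. Then (i)
holds with $\Phi_i(q)=q^{\beta_i}$, and Theorem \ref{t:main} gives
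\eqref{e:rvw}, the asymptotics of $w_\bn$ and the convergence of
$L_\bn$. The limit has a continuous distribution function, so the
distribution functions converge locally uniformly.

Under \eqref{e:rvw} take $c=|\bn|/(w_\bn\prod\Gamma(2-\beta_i))$. By
Lemma \ref{l:apriori}, every subsequence contains a scaling sequence,
with $U(\bt)$ comparable to $\bt^\bbeta$. It satisfies (ii) with
$W_i(t)=t^{1-\beta_i}/\Gamma(2-\beta_i)$. By Theorem \ref{t:main},
$U(\bt)=\prod t_i^{\beta_i}/\Gamma(1+\beta_i)$, and \eqref{e:rva}
follows.
\end{proof}

\begin{remark}\label{r:example}
The product structure may be absent before the limit. In Example
\ref{x:walks} take $G=\bbz^2$. Let $p_1$ and $p_2$ have characteristic
functions $\varphi(x)\psi(y)$ and $\psi(x)\varphi(y)$, where
$\psi(x)=(1+\cos x)/2$, and $\varphi\ge0$ is aperiodic with
$1-\varphi(x)\sim|x|^\gamma$, $1<\gamma<2$. Then
$u(k,l)=v(k,l)v(l,k)$ with
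$v(k,l)=(2\pi)^{-1}\int_{-\pi}^\pi\varphi^k\psi^l$. We have
$v(k,l)=O(k^{-1/\gamma})$, and
$v(k,l)\sim\text{const}\cdot k^{-1/\gamma}$ when $k$ and $l$ are
comparable. So \eqref{e:rva} holds along $\bn=(n,n)$ with
$\beta_1=\beta_2=1-1/\gamma$. Yet both walks are transient, and every
row and every column of the set of visits is finite.
\end{remark}

\begin{remark}
The exceptional set in Theorem \ref{t:generic} cannot be omitted. For
two lazy simple random walks on $\bbz$, the potential along the
diagonal has density proportional to $(t_1+t_2)^{-1/2}$, which is not a
product. Also, in contrast to the case $d=1$, Theorem \ref{t:DK} does
not extend to $\bbeta=\0$. For two simple random walks on $\bbz^4$ the
normalized number of intersections converges to the square of a normal
variable \cite{LG}. For two walks in orthogonal planes the limit is a
product of two exponential variables. Both cases satisfy \eqref{e:rva}
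with $\bbeta=\0$ along the diagonal. We do not know whether (A3) can be
dropped when $d\ge2$.
\end{remark}

\section{Convergence of the random sup measures}\label{s:sup}

We return to the field \eqref{e:field}, and define random sup measures
on $\bbr_+^d$ by
$$
\eta_\bn(B)=\max_{\bk/\bn\in B}X_\bk^+ .
$$
When all $\beta_i>1/2$ the sets $R_j$ in \eqref{e:eta} intersect. Two
orbits of a periodic system may come close without ever visiting $A$ at
the same time, so in this range we need a local condition.
\begin{enumerate}
\item[(A4)] For every integer $m$ with $2\le m<m_\bbeta$,
$$
\frac{|\bn|}{a_\bn}\,u(\lfloor\bn\bt\rfloor)\to
\prod_{i=1}^d\beta_i|t_i|^{\beta_i-1}\quad\text{in }L^m_{\rm loc}(\bbr^d).
$$
\end{enumerate}
This condition is void if $\min\beta_i\le1/2$. Otherwise it holds in
the model of \cite{CS} by the strong renewal theorem \cite{GL} and
Potter's bounds. Let $C_\alpha=(\int_0^\infty x^{-\alpha}\sin x\,dx)^{-1}$.

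\begin{theorem}\label{t:sup}
Let $0<\alpha<2$ and $\bbeta\in(0,1)^d$. Suppose that along a sequence
$\bn\to\binfty$ we have \eqref{e:rva}, {\rm(A4)}, and
$w_\bn\ge|\bn|^\vartheta$ for some $\vartheta>0$. Then
$$
\frac1{b_\bn}\eta_\bn\Rightarrow
\Bigl(\frac{C_\alpha}2\Bigr)^{1/\alpha}\eta_{\alpha,\bbeta}
$$
in the sup vague topology on $\bbr_+^d$. If \eqref{e:rva} holds as
$\bn\to\binfty$ without restriction, then the condition on $w_\bn$ is
automatic.
\end{theorem}

The hypotheses are inherited by the sequence $r\bn$ for any $r>0$. By
\eqref{e:rvw} and self-similarity it is therefore enough to prove
convergence on $[\0,\one]$. We use the series representation
\cite[Section 3.10]{ST}
\begin{equation}\label{e:series}
(X_\bk)_{\bk\le\bn}\stackrel d=
\Bigl(C_\alpha^{1/\alpha}b_\bn\sum_{j\ge1}\xi_jI_\bk(x_j)\Bigr)_{\bk\le\bn},
\qquad\xi_j=\varepsilon_j\Gamma_j^{-1/\alpha}.
\end{equation}
Here the $\varepsilon_j$ are i.i.d.\ random signs, the $x_j$ are
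i.i.d.\ with law $\mu(\,\cdot\mid S_\bn>0)$, and the three sequences
are independent. Let $R_{\bn,j}=\{\bk/\bn\le\one:I_\bk(x_j)=1\}$. For a
finite nonempty $\cS\subset\bbn$ put
$R_{\bn,\cS}=\bigcap_{j\in\cS}R_{\bn,j}$ and
$R_\cS=\bigcap_{j\in\cS}R_j$.

\begin{proposition}\label{p:sets}
The sets $R_{\bn,\cS}$ converge weakly to the sets $R_\cS$, jointly in
$\cS$, in the Fell topology on $[\0,\one]$.
\end{proposition}

\begin{proof}
Take $c=a_\bn\prod\Gamma(1+\beta_i)$. By Theorem \ref{t:main} we have
$\nu_\bn\to\nu_\bPhi$, and also $\nu_\bn(L(\one)>0)\to W(\one)$.
Hence $L_\bn(x_j)\Rightarrow L_j$ on $[\0,\one]$. Consider a joint
subsequential limit of these measures and of the sets $R_{\bn,\cS}$.
Denote the limiting sets by $R'_\cS$.

Clearly $R'_{\{j\}}\supset R_j$. By the portmanteau theorem and
Proposition \ref{p:hit}, a relatively open box is hit by $R'_{\{j\}}$
with probability no larger than it is hit by $R_j$. So
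$R'_{\{j\}}=R_j$ a.s., and consequently $R'_\cS\subset R_\cS$. If
$m=\#\cS\ge m_\bbeta$, then both sets are empty.

Let $2\le m<m_\bbeta$, and put
$g^j_\bn(\bt)=|\bn|c^{-1}I_{\lfloor\bn\bt\rfloor}(x_j)$. By (A4), the
kernel $G_\bn(\bs,\bt)=Eg^j_\bn(\bs)g^j_\bn(\bt)$ converges in
$L^m([0,1]^{2d})$. For a dyadic cube $B$ let
$$
\Lambda_\bn=\int_B\prod_{j\in\cS}g_\bn^j\,d\bt,\qquad
\Lambda_\bn^r=\int_B\prod_{j\in\cS}\pi_rg_\bn^j\,d\bt .
$$
By independence, $E(\Lambda_\bn-\Lambda_\bn^r)^2$ equals
$$
\int_{B^2}\Bigl[G_\bn^m-2\bigl((\mathrm{id}\otimes\pi_r)G_\bn\bigr)^m
+\bigl((\pi_r\otimes\pi_r)G_\bn\bigr)^m\Bigr].
$$
This tends to zero as $\bn\to\binfty$ and then $r\to\infty$. For fixed
$r$, the variable $\Lambda^r_\bn$ converges, jointly with the measures,
to $\int_B\prod_{j\in\cS}\pi_rL_j\,d\bt$. This is a product of $d$
integrals of the kind in Lemma \ref{l:ilt}. So $\Lambda_\bn$ converges,
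jointly with the measures and the sets, to a variable that is a.s.\
positive when $R_\cS$ meets $B$.

If $\Lambda_\bn>0$, then $R_{\bn,\cS}$ has a point within distance
$o(1)$ of $B$. Hence, a.s., $R'_\cS$ meets the closure of every dyadic
cube that $R_\cS$ meets. Thus $R'_\cS=R_\cS$.
\end{proof}

The small terms of the series are handled by a bound that does not use
the dynamics.

\begin{proposition}\label{p:tail}
Let $Z_\bn^\rho=\max_{\bk\le\bn}\bigl|\sum_{j:|\xi_j|\le\rho}\xi_jI_\bk(x_j)\bigr|$.
There is a constant $C_{\alpha,\rho}$ such that for all $\delta>0$
$$
P(Z^\rho_\bn>\delta)\le C_{\alpha,\rho}\,|\bn+\one|\,(ew_\bn)^{-\delta/\rho}.
$$
\end{proposition}

\begin{proof}
We have $P(I_\bk(x_j)=1)=1/w_\bn$. So the logarithm of the moment
generating function of the $\bk$th sum, at $\lambda>0$, is
$$
\frac1{w_\bn}\int_0^\rho(\cosh\lambda x-1)\,\alpha x^{-1-\alpha}dx
\le\frac{\alpha\rho^{-\alpha}}{2-\alpha}\,\frac{e^{\lambda\rho}}{w_\bn}.
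$$
Take $\lambda=\rho^{-1}\log(ew_\bn)$, and use Markov's inequality and a
union bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:sup}]
By Skorohod's theorem we may assume that the convergence in Proposition
\ref{p:sets} is almost sure. Fix $\rho>0$. Let $\eta^\rho_\bn$ and
$\eta^\rho$ be the sup measures associated with the functions
$$
\Bigl(\sum_{j:|\xi_j|>\rho}\xi_j1(\bt\in R_{\bn,j})\Bigr)^+
\qquad\text{and}\qquad\sum_{j:\xi_j>\rho}\xi_j1(\bt\in R_j).
$$
Both sums are finite. We claim that $\eta_\bn^\rho\to\eta^\rho$ a.s.

Limits of points of $R_{\bn,\cS}$ lie in $R_\cS$. Hence
$\limsup\eta_\bn^\rho(B)\le\eta^\rho(B)$ for compact $B$. For the
bound on open sets, note that each $R_j$ with $j\notin\cS$ is
independent of $R_\cS$ and misses fixed points. So a.s., whenever
$R_\cS$ meets an open set $B$, it does so at a point that lies in no
other $R_j$. Choose $\cS\subset\{j:\xi_j>\rho\}$ attaining
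$\eta^\rho(B)$, and take a small neighbourhood of such a point.
Eventually this neighbourhood meets $R_{\bn,\cS}$, and it misses every
other $R_{\bn,j}$ with $|\xi_j|>\rho$. Thus
$\liminf\eta_\bn^\rho(B)\ge\eta^\rho(B)$, and the claim follows.

The positive $\xi_j$ form a Poisson process with the law of
$(2^{-1/\alpha}\Gamma_j^{-1/\alpha})$. So $\eta^\rho$ is uniformly
within $m_\bbeta\rho$ of a version of $2^{-1/\alpha}\eta_{\alpha,\bbeta}$.
By \eqref{e:series}, $\eta^\rho_\bn$ is uniformly within $Z_\bn^\rho$
of a version of $\eta_\bn/(C_\alpha^{1/\alpha}b_\bn)$. By Proposition
\ref{p:tail}, $P(Z^\rho_\bn>\delta)\to0$ once $\rho<\vartheta\delta$.
Uniformly close sup measures are close in the sup vague topology, so
letting $\rho\to0$ proves the convergence.

Finally, suppose that \eqref{e:rva} holds without restriction. By
\eqref{e:rvw}, once all coordinates are large, doubling any one of them
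multiplies $w_\bn$ by a factor bounded away from one. Hence $w_\bn$
grows at least like a power of $|\bn|$.
\end{proof}

\begin{remark}
For the model of \cite{CS}, Theorem \ref{t:sup} is Theorem 4.1 of that
paper. It also applies to the field generated by the system in Remark
\ref{r:example}, where (A4) is void and $w_{(n,n)}$ is of order
$n^{2/\gamma}$.
\end{remark}

\section{Convergence of the partial maxima}\label{s:max}

We conclude by showing that the regular variation in Theorem
\ref{t:sup} is necessary, even for the convergence of the single random
variable $M_\bn$. In this section $\bn\to\binfty$ without restriction.
In a functional limit theorem, regular variation of the normalization
follows from convergence of types, so we assume it here.

\begin{theorem}\label{t:converse}
Let $\bbeta\in(0,1)^d$, and let $c_\bn>0$ satisfy
$c_{\lfloor\bn\bt\rfloor}/c_\bn\to\bt^{(\one-\bbeta)/\alpha}$ for all
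$\bt>\0$. Suppose that $M_\bn/c_\bn\Rightarrow Y$ for a finite random
variable $Y$ with $P(Y>0)>0$. Then $b_\bn/c_\bn$ converges to a
positive constant, and \eqref{e:rva} holds. If also {\rm(A4)} holds,
in particular if $\min\beta_i\le1/2$, then $Y$ is distributed as a
multiple of $\eta_{\alpha,\bbeta}([\0,\one])$.
\end{theorem}

\begin{proof}
Let $M_\bn'=M_\bn/(C_\alpha^{1/\alpha}b_\bn)$. Among the terms with
$|\xi_j|>1$ in \eqref{e:series}, let $\Xi^+$ and $\Xi^-$ be the sums of
the positive and of the negative parts, and let $\xi^*$ be the largest
positive part (zero if there is none). Every $x_j$ visits $A$ at some
time in $[\0,\bn]$. So in this representation
\begin{equation}\label{e:sandwich}
\xi^*-\Xi^--Z_\bn^1\le M_\bn'\le\Xi^++Z_\bn^1 .
\end{equation}
Since $w_\bn\ge1$, Proposition \ref{p:tail} gives
$P(Z_\bn^1>2\log|\bn|)\to0$. As $P(Y>0)>0$, it follows that
$c_\bn=O(b_\bn\log|\bn|)$. Now $c_\bn$ grows at least like a power of
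$|\bn|$, by the argument at the end of the last proof. So eventually
$w_\bn\ge|\bn|^\vartheta$ for some $\vartheta>0$. By Proposition
\ref{p:tail} again, $P(Z_\bn^1>2/\vartheta)\to0$.

Thus $(M_\bn')$ is tight. The variable $\Xi^+$ is compound Poisson with
Pareto jumps, and $\xi^*$ is independent of $\Xi^-$. Hence both
$P(\Xi^+>x)$ and $P(\xi^*-\Xi^->x)$ are asymptotic to $x^{-\alpha}/2$.
By \eqref{e:sandwich}, every subsequential limit $Y'$ of $M'_\bn$
satisfies
$$
P(Y'>x)\sim x^{-\alpha}/2,\qquad x\to\infty .
$$
Comparing with $M_\bn/c_\bn\Rightarrow Y$, we see that $c_\bn/b_\bn$
stays bounded away from $0$ and $\infty$. If it converges to $\lambda$
along a subsequence, then $Y'\stackrel d=\lambda C_\alpha^{-1/\alpha}Y$,
and the tail of $Y$ determines $\lambda$. So $c_\bn/b_\bn$ converges,
and \eqref{e:rvw} holds. Theorem \ref{t:DK} gives \eqref{e:rva}. The
last claim follows from the convergence on $[\0,\one]$ established in
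the proof of Theorem \ref{t:sup}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aa81} J. Aaronson, The asymptotic distributional behaviour of
transformations preserving infinite measures, \emph{J. Analyse Math.}
39 (1981).

\bibitem{Aa97} J. Aaronson, \emph{An Introduction to Infinite Ergodic
Theory}, Amer. Math. Soc., 1997.

\bibitem{AZ} J. Aaronson and R. Zweim\"uller, Limit theory for some
positive stationary processes with infinite mean, \emph{Ann. Inst.
Henri Poincar\'e Probab. Stat.} 50 (2014).

\bibitem{BOW} S. Bai, T. Owada and Y. Wang, A functional non-central
limit theorem for multiple-stable processes with long-range dependence,
\emph{Stochastic Process. Appl.} 130 (2020).

\bibitem{BF} T. Bedford and A. M. Fisher, Analogues of the Lebesgue
density theorem for fractal sets of reals and integers, \emph{Proc.
London Math. Soc.} 64 (1992).

\bibitem{Be} J. Bertoin, Subordinators: examples and applications,
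Lecture Notes in Math. 1717, Springer, 1999.

\bibitem{Bi} N. H. Bingham, Limit theorems for occupation times of
Markov processes, \emph{Z. Wahrsch. Verw. Gebiete} 17 (1971).

\bibitem{Ca} R. Cairoli, Une in\'egalit\'e pour martingales \`a indices
multiples et ses applications, \emph{S\'eminaire de Probabilit\'es IV},
Springer, 1970.

\bibitem{CW} R. Cairoli and J. B. Walsh, Stochastic integrals in the
plane, \emph{Acta Math.} 134 (1975).

\bibitem{CS} Z. Chen and G. Samorodnitsky, Extreme value theory for
long range dependent stable random fields, arXiv:1810.07033.

\bibitem{DK} D. A. Darling and M. Kac, On occupation times for Markoff
processes, \emph{Trans. Amer. Math. Soc.} 84 (1957).

\bibitem{EK} M. Einsiedler and A. Katok, Invariant measures on
$G/\Gamma$ for split simple Lie groups, \emph{Comm. Pure Appl. Math.}
56 (2003).

\bibitem{FS} P. J. Fitzsimmons and T. S. Salisbury, Capacity and energy
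for multiparameter Markov processes, \emph{Ann. Inst. Henri Poincar\'e
Probab. Stat.} 25 (1989).

\bibitem{GL} A. Garsia and J. Lamperti, A discrete renewal theorem with
infinite mean, \emph{Comment. Math. Helv.} 37 (1962/63).

\bibitem{HP} P. A. Hagelstein and I. Parissis, Solyanik estimates in
harmonic analysis, arXiv:1310.3771.

\bibitem{HS} M. Hochman and P. Shmerkin, Local entropy averages and
projections of fractal measures, \emph{Ann. of Math.} 175 (2012).

\bibitem{HL} H. Hult and F. Lindskog, Regular variation for measures on
metric spaces, \emph{Publ. Inst. Math. (Beograd)} 80 (2006).

\bibitem{Kh} D. Khoshnevisan, \emph{Multiparameter Processes},
Springer, 2002.

\bibitem{LS} C. Lacaux and G. Samorodnitsky, Time-changed extremal
process as a random sup measure, \emph{Bernoulli} 22 (2016).

\bibitem{LG} J.-F. Le Gall, Propri\'et\'es d'intersection des marches
al\'eatoires II, \emph{Comm. Math. Phys.} 104 (1986).

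\bibitem{Li} E. Lindenstrauss, Invariant measures and arithmetic
quantum unique ergodicity, \emph{Ann. of Math.} 163 (2006).

\bibitem{OTV} G. L. O'Brien, P. J. J. F. Torfs and W. Vervaat,
Stationary self-similar extremal processes, \emph{Probab. Theory
Related Fields} 87 (1990).

\bibitem{OS} T. Owada and G. Samorodnitsky, Maxima of long memory
stationary symmetric $\alpha$-stable processes, and self-similar
processes with stationary max-increments, \emph{Bernoulli} 21 (2015).

\bibitem{RS} P. Roy and G. Samorodnitsky, Stationary symmetric
$\alpha$-stable discrete parameter random fields, \emph{J. Theoret.
Probab.} 21 (2008).

\bibitem{S04} G. Samorodnitsky, Extreme value theory, ergodic theory
and the boundary between short memory and long memory for stationary
stable processes, \emph{Ann. Probab.} 32 (2004).

\bibitem{ST} G. Samorodnitsky and M. S. Taqqu, \emph{Stable
Non-Gaussian Random Processes}, Chapman \& Hall, 1994.

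\bibitem{SW} G. Samorodnitsky and Y. Wang, Extremal theory for long
range dependent infinitely divisible processes, \emph{Ann. Probab.} 47
(2019).

\bibitem{Se} T. Sera, Functional limit theorem for occupation time
processes of intermittent maps, arXiv:1810.04571.

\bibitem{So} A. A. Solyanik, On halo functions for differentiation
bases, \emph{Math. Notes} 54 (1993).

\end{thebibliography}

\end{document}
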